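# On the Exact Convergence Rate of Communication Efficient Momentum SGD for Distributed Non-Convex Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Yu, Jin and Yang (2019) showed that momentum SGD with periodic averaging on $N$ workers converges at rate $O(1/\sqrt{NT})$ using $O((NT)^{3/4})$ communication rounds, or $O(N^{3/2}T^{1/2})$ rounds for identical objectives. We keep their algorithm and their assumption. We lower these counts to $O((NT)^{5/8})$ and $O(N^{5/6}T^{1/2})$, and prove that the new exponents are exact for Polyak's momentum. We also remove their restriction on the synchronization interval. For similar workers, this gives a rate that beats the best known guarantees for any method by an unbounded logarithmic factor. Finally, we determine the minimax rate over all randomized algorithms, up to a universal constant. It shows that the logarithmic gain is the largest possible.

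## 1. Introduction

Suppose that $N\ge2$ workers cooperate to solve

$$\min_{x\in\mathbb R^d} f(x)=\frac1N\sum_{i=1}^N f_i(x),\tag{1}$$

where each $f_i$ is $L$-smooth and possibly non-convex. Worker $i$ samples gradients of $f_i$ with variance at most $\sigma^2$. The local gradients deviate from $\nabla f$ by at most $\kappa^2$ in mean square, and the initial gap is at most $\Delta$. There are $R$ communication rounds with $I$ samples per worker in each, and $T=RI$. Throughout,

$$A=\frac{L\Delta}{R},\qquad V=\kappa^2+\frac{\sigma^2}{I},\qquad \Lambda=\log\Big(e+\frac AV\Big),\qquad \varepsilon_n=\frac{L\Delta}{T}+\sqrt{\frac{L\Delta\sigma^2}{nT}}.$$

Yu et al. (2019) analyzed parallel restarted SGD with momentum (Algorithm 1 below). After tuning, their bound on the expected squared gradient norm is $\varepsilon_N+A+A^{2/3}V^{1/3}$, the same as without momentum (Koloskova et al., 2020). Mini-batch SGD, SCAFFOLD (Karimireddy et al., 2020) and FedAvg-M (Cheng et al., 2024) attain $\varepsilon_N+A$. One worker running alone attains $\varepsilon_1+N\kappa^2$. To our knowledge, going below these last two bounds has required more structure, such as weak convexity or similar Hessians (Patel et al., 2022; Luo et al., 2025).

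For $\kappa=0$, the better of these two bounds is optimal among zero-respecting methods up to logarithmic factors (Tyurin and Richtárik, 2024; see also Fradin et al., 2025). Woodworth et al. (2021) proved the convex analogue. For $\kappa>0$, heterogeneity enters the lower bound of Patel et al. (2022) through a term of order at most $\kappa^2/R$, which leaves a polynomial gap. This raises the question: "*What is the best possible rate for problem (1) under the assumption of Yu et al., and how close does their algorithm come to it?*"

**Table 1.** Bounds for problem (1), up to constants. The trivial bound $L\Delta$ is omitted.

| Reference | Type | Bound |
|---|---|---|
| Yu et al. (2019) | upper, Algorithm 1 | $\varepsilon_N+A+A^{2/3}V^{1/3}$ |
| Mini-batch SGD, SCAFFOLD, FedAvg-M | upper | $\varepsilon_N+A$ |
| Single-worker SGD | upper | $\varepsilon_1+N\kappa^2$ |
| Tyurin and Richtárik (2024) | lower, up to logarithms | $\min\{\varepsilon_N+A,\ \varepsilon_1\}$ |
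| This paper, $V\ge A$ | upper and lower, Algorithm 1 (Polyak) | $\varepsilon_N+A^{4/5}V^{1/5}$ |
| This paper, $V<A$ | upper, Algorithm 1 | $\varepsilon_N+A/\Lambda$ |
| This paper | minimax rate | $\min\{\varepsilon_N+A/\Lambda,\ \varepsilon_1+N\kappa^2\}$ |

**Our Contributions:** Theorem 1 strengthens Theorems 1 and 2 of Yu et al. (2019). It gives the new round counts and the rate $\varepsilon_N+A/\Lambda$. Theorem 2 shows that the round counts are exact and cannot be reached without momentum. Theorem 3 gives the minimax rate, with no logarithmic gap and no zero-respecting restriction.

The polynomial improvement concerns Algorithm 1, which is still slower than mini-batch SGD when $V$ is large. The improvement over all earlier guarantees is logarithmic, and Theorem 3 proves that no larger one exists.

## 2. Parallel Restarted SGD with Momentum

### 2.1 Preliminary

A stochastic gradient is a measurable random vector $g_i(x;\xi)$, with a fresh independent $\xi$ at each call. As is usual for oracle lower bounds, we do not require $g_i(\cdot;\xi)$ to be a gradient field. None of the upper bounds in Table 1 uses that property. Fix $L,\Delta,\sigma>0$ and $\kappa\ge0$.

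**Assumption 1.** The starting point satisfies $f(x^0)-\inf f\le\Delta$, and:

1. **Smoothness:** every $\nabla f_i$ is $L$-Lipschitz.
2. **Bounded variances:** for all $i$ and $x$, we have $\mathbb E g_i(x;\xi)=\nabla f_i(x)$ and
$$\mathbb E\|g_i(x;\xi)-\nabla f_i(x)\|^2\le\sigma^2,\qquad \frac1N\sum_{i=1}^N\|\nabla f_i(x)-\nabla f(x)\|^2\le\kappa^2 .$$

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants. A bar denotes an average over workers.

### 2.2 The Algorithm

> **Algorithm 1** (Yu et al., 2019). Choose $\gamma>0$ and $\beta\in[0,1)$. Set $x_i^0=x^0$ and $u_i^0=0$. For $t=0,\dots,T-1$:
>
> 1. Worker $i$ draws a stochastic gradient $g_i^t$ at $x_i^t$ and sets $u_i^{t+1}=\beta u_i^t+g_i^t$.
> 2. Option I (Polyak): $x_i^{t+1}=x_i^t-\gamma u_i^{t+1}$. Option II (Nesterov): $x_i^{t+1}=x_i^t-\gamma(\beta u_i^{t+1}+g_i^t)$.
> 3. If $I$ divides $t+1$, every pair $(x_i^{t+1},u_i^{t+1})$ is replaced by $(\bar x^{t+1},\bar u^{t+1})$.

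We measure its performance by $G_T=\frac1T\sum_{t<T}\mathbb E\|\nabla f(\bar x^t)\|^2$.

### 2.3 Performance Analysis

**Theorem 1.** *Let Assumption 1 hold and let $\gamma\le(1-\beta)^2/(4L)$. Put $q=L\gamma I\min\{I,\frac1{1-\beta}\}$. For either option and every $I\ge1$,*

$$G_T\le\frac{2(1-\beta)\Delta}{\gamma T}+\frac{2L\gamma\sigma^2}{(1-\beta)N}+2q^2e^{2q}V .$$

*Proof.* See Supplement 5.1. ∎

**Remark 1.** Up to numerical constants, there are three gains over Yu et al. (2019). The second term is smaller by a factor $1-\beta$. The third is smaller by a factor $\min\{1,(1-\beta)I\}^2$. Their condition $I\le(1-\beta)/(6L\gamma)$ is gone.

The first gain is known for a single worker (Liu et al., 2020). Iacob et al. (2025) showed that slow momentum reduces drift; their bound, for random synchronization times, has the first power of $\min\{1,(1-\beta)I\}$. Huang et al. (2024) tuned $\beta$ toward one to shorten the transient time of a decentralized tracking method.

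**Corollary 1 (Tuned Rate).** *Let $s=(A/V)^{1/5}$ if $V\ge A$, and $s=\frac15\log(eA/V)$ otherwise. Set*

$$\lambda=\min\Big\{\frac14,\ \sqrt{\frac{NL\Delta}{\sigma^2T}},\ \frac sI\Big\},\qquad\beta=1-4\lambda,\qquad\gamma=\frac{4\lambda^2}L.$$

*Under Assumption 1, either option satisfies*

$$G_T\lesssim\varepsilon_N+\begin{cases}A^{4/5}V^{1/5},&V\ge A,\\ A/\Lambda,&V<A.\end{cases}$$

*Proof.* The first two terms of Theorem 1 sum to $2L\Delta/(\lambda T)+2\lambda\sigma^2/N\lesssim\varepsilon_N+A/s$. Also $q\le\min\{4s^2,s\}$. If $V\ge A$, then $s\le1$, so the third term is $O(s^4V)=O(A/s)$. If $V<A$, then $s^3e^{2s}\le e^{5s}=eA/V$, so it is again $O(A/s)$. ∎

**Corollary 2 (Linear Speedup with Fewer Rounds).** *Treat $L,\Delta,\sigma,\kappa$ as constants. The choice in Corollary 1 gives $G_T=O(1/\sqrt{NT})$ in each of these cases:*

- ***Case $\kappa=0$:*** $R\ge N^{5/6}T^{1/2}$.
- ***Case $\kappa\ne0$:*** $R\ge(NT)^{5/8}$.

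*Proof.* We have $G_T=O\big((NT)^{-1/2}+R^{-1}+R^{-4/5}V^{1/5}\big)$. Substitute $V=O(R/T)$ in the first case and $V=O(1)$ in the second. ∎

Both exponents are exact for Option I with constant parameters.

**Theorem 2.** *Let $I,R\ge2$ and $V\ge A$. For every $\gamma>0$ and $\beta\in[0,1)$, there is a one-dimensional instance of Assumption 1 on which Option I has*

$$G_T\gtrsim\min\{L\Delta,\ A^{4/5}V^{1/5}\}.$$

*For $\beta=0$, this holds with $A^{2/3}V^{1/3}$ in place of $A^{4/5}V^{1/5}$.*

*Proof.* See Supplement 5.2. ∎

The remaining term $\varepsilon_N$ in Corollary 1 is necessary by Theorem 3 below.

## 3. Extension: Arbitrary Algorithms with Intermittent Communication

We now allow any algorithm in which each worker makes $I$ queries in each of $R$ rounds. A reply is *visible* to a query if it belongs to an earlier round, or if the same worker received it earlier in the current round. Each query is a measurable function of the visible replies and a shared random seed. The output $\hat x$ may use all replies. Define

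$$\mathcal E=\inf_{\text{algorithms}}\ \sup_{\text{instances}}\ \mathbb E\|\nabla f(\hat x)\|^2,$$

where the supremum is over instances of Assumption 1 in all dimensions, with $x^0=0$. Algorithm 1 fits this model by returning $\bar x^t$ for a uniformly random $t<T$.

**Theorem 3.** *For all $N\ge2$, $I,R\ge1$, $L,\Delta,\sigma>0$ and $\kappa\ge0$,*

$$\mathcal E\asymp\min\left\{L\Delta,\ \ \varepsilon_N+\frac{L\Delta}{R\,\log\!\Big(e+\dfrac{L\Delta}{R(\kappa^2+\sigma^2/I)}\Big)},\ \ \varepsilon_1+N\kappa^2\right\}.$$

*Proof.* See Supplement 5.3. ∎

**Remark 2.** Take $L\Delta=1$, $I\ge\log N$ and $\kappa^2=\sigma^2/I=1/(NR)$. Every earlier upper bound in Table 1 has order at least $1/R$. Algorithm 1 attains $1/(R\log N)$, and this is optimal.

**Remark 3.** The logarithm has a simple source. A gradient step of size $1/L$ can only multiply the distance between workers by a constant. Similar workers therefore stay close for a logarithmic number of such steps. Our hard instance makes this growth unavoidable: each worker sees a tilted copy of the descent path, and the tilt doubles at every link.

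## 4. Conclusion

Tuning the momentum lets parallel restarted SGD reach linear speedup with polynomially fewer rounds than it needs without momentum. For every choice of parameters, the minimax rate is attained by Algorithm 1, mini-batch SGD, single-worker SGD or the starting point. The lower bound in Theorem 3 uses high dimension, and we make no claim about fixed $d$.

## 5. Supplement

Throughout, $\alpha=1-\beta$.

### 5.1 Proof of Theorem 1

#### 5.1.1 A Useful Lemma

**Lemma 1.** *Let $d_t^2=\frac1N\sum_i\mathbb E\|x_i^t-\bar x^t\|^2$. Then $L^2d_t^2\le2q^2e^{2q}V$ for all $t$.*

*Proof.* Let $J=\min\{I,1/\alpha\}$, and let $t_0\le t$ be the latest multiple of $I$. Unrolling the updates gives

$$x_i^t=c^t-\gamma\sum_{\tau=t_0}^{t-1}w_{t-\tau}\,g_i^\tau,$$

where $c^t$ does not depend on $i$. Here $w_k=\sum_{j<k}\beta^j$ for Option I and $w_k=\sum_{j\le k}\beta^j$ for Option II. Since $k<I$, we have $w_k\le J$.

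Apply the seminorm $(a_i)\mapsto\big(\frac1N\sum_i\mathbb E\|a_i-\bar a\|^2\big)^{1/2}$. The errors $g_i^\tau-\nabla f_i(x_i^\tau)$ are martingale differences, so together they contribute at most $\gamma J\sigma\sqrt I$. Comparison with $\nabla f_i(\bar x^\tau)$ shows that $(\nabla f_i(x_i^\tau))_i$ has seminorm at most $\kappa+Ld_\tau$. Hence

$$d_t\le\gamma IJ\Big(\kappa+\frac\sigma{\sqrt I}\Big)+L\gamma J\sum_{\tau=t_0}^{t-1}d_\tau .$$

The discrete Gronwall inequality gives $Ld_t\le qe^q(\kappa+\sigma/\sqrt I)$. Squaring finishes the proof. ∎

#### 5.1.2 Main Proof of Theorem 1

Let $\eta=\gamma/\alpha$, so that $L\eta\le\alpha/4$. Put $h^t=\frac1N\sum_i\nabla f_i(x_i^t)$ and $H=\sum_{t<T}\mathbb E\|h^t\|^2$.

We use the auxiliary sequences of Yu et al. (2019). Set $z^t=\bar x^t-\eta\beta\bar u^t$ for Option I and $z^t=\bar x^t-\eta\beta^2\bar u^t$ for Option II. Direct substitution gives $z^0=x^0$ and $z^{t+1}=z^t-\eta\bar g^t$.

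In $\bar u^t=\sum_{\tau<t}\beta^{t-1-\tau}\bar g^\tau$, write $\bar g^\tau=(\bar g^\tau-h^\tau)+h^\tau$. Orthogonality for the first part and Jensen's inequality for the second give

$$\sum_{t<T}\mathbb E\|\bar u^t\|^2\le\frac{2T\sigma^2}{N\alpha}+\frac{2H}{\alpha^2}.\tag{2}$$

Smoothness gives

$$\frac{\mathbb Ef(z^{t+1})-\mathbb Ef(z^t)}\eta\le-\mathbb E\langle\nabla f(z^t),h^t\rangle+\frac{L\eta}2\Big(\mathbb E\|h^t\|^2+\frac{\sigma^2}N\Big).$$

Moreover,

$$\begin{aligned}-\mathbb E\langle\nabla f(z^t),h^t\rangle&\overset{(a)}\le-\mathbb E\langle\nabla f(\bar x^t),h^t\rangle+L\eta\,\mathbb E\big[\|\bar u^t\|\|h^t\|\big]\\&\overset{(b)}\le-\tfrac12\mathbb E\|\nabla f(\bar x^t)\|^2-\tfrac12\mathbb E\|h^t\|^2+\tfrac12L^2d_t^2+L\eta\,\mathbb E\Big[\frac\alpha4\|\bar u^t\|^2+\frac1\alpha\|h^t\|^2\Big].\end{aligned}$$

Step (a) uses $\|z^t-\bar x^t\|\le\eta\|\bar u^t\|$. Step (b) uses polarization, the bound $\mathbb E\|\nabla f(\bar x^t)-h^t\|^2\le L^2d_t^2$, and Young's inequality. Summing over $t$ and inserting (2),

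$$\frac T2G_T\le\frac\Delta\eta+\frac{L\eta T\sigma^2}N+\frac{L^2}2\sum_{t<T}d_t^2-\Big(\frac12-\frac{3L\eta}{2\alpha}-\frac{L\eta}2\Big)H .$$

The last bracket is nonnegative. Lemma 1 completes the proof. ∎

### 5.2 Proof of Theorem 2

Put $q_n=L\gamma n\min\{n,1/\alpha\}$. Then $q_n$ is increasing and $q_n/n^2$ is nonincreasing.

#### 5.2.1 A Useful Lemma

**Lemma 2.** *Let $n\ge2$ and $\phi_t=(n-1-t)_+^2/n^2$. Suppose that $y_{-1}=y_0=0$ and $y_{t+1}-(1+\beta)y_t+\beta y_{t-1}=-\gamma v_t$ for $0\le t\le n-2$. Then*

$$\Big|\sum_{t=0}^{n-2}\phi_tv_t\Big|\le\frac{4L}{q_n}\sum_{t<n}|y_t| .$$

*Proof.* Multiply the recursion by $\phi_t$ and sum. For $1\le t<n$, the coefficient of $y_t$ is $(\phi_{t-1}-2\phi_t+\phi_{t+1})+\alpha(\phi_t-\phi_{t+1})$. Its absolute value is at most $2/n^2+2\alpha/n\le4L\gamma/q_n$. ∎

#### 5.2.2 Main Proof of Theorem 2

Let $\tau$ be the least $n\ge1$ with $q_n>1/2$.

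*First instance.* Take $f_i(x)=Lx^2/2$, exact gradients and $x^0=\sqrt{2\Delta/L}$. Then $x^t=x^0-L\gamma\sum_{j<t}w_{t-j}x^j$. By induction, $x^t\in[x^0/2,x^0]$ for $t<\tau$. Therefore

$$G_T\ge\tfrac12L\Delta\min\{1,\tau/T\}.\tag{3}$$

If $\tau\ge T$, we are done. From now on $\tau<T$, so $q_T>1/2$.

*Second instance.* We use a piecewise quadratic, as Glasgow et al. (2022) did for local SGD. Let $f'(x)=L(3x+|x|)/4$ and $x^0=0$. Form $\lfloor N/2\rfloor$ pairs of workers with objectives $f(x)\pm\kappa x$, and give $f$ to any remaining worker. Add independent $\mathcal N(0,\sigma^2)$ noise to each gradient.

Fix a round and a pair, and let $y_t$ be the difference of their iterates $t$ steps into the round. Their stochastic gradients differ by $2\kappa+\zeta_t$ plus a term of size at most $L|y_t|$, where the $\zeta_t$ are independent $\mathcal N(0,2\sigma^2)$. Lemma 2 with $n=I$ gives

$$L\Big(1+\frac4{q_I}\Big)\sum_{t<I}\mathbb E|y_t|\ge\mathbb E\Big|\sum_t\phi_t(2\kappa+\zeta_t)\Big|\gtrsim I\sqrt V,$$

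because $\sum_t\phi_t$ and $\sum_t\phi_t^2$ both have order $I$. Put $a_t=\frac1N\sum_i\mathbb E|x_i^t|$. It follows that the sum of $La_t$ over any round is $\gtrsim I\sqrt V\min\{1,q_I\}$.

Now apply Lemma 2 with $n=T$ and $y_t=\mathbb E\bar x^t$, for which $v_t=\frac L4(3y_t+a_t)$. Since $q_T>1/2$, we get $\sum_t\phi_ta_t\lesssim\sum_{t<T}|\mathbb E\bar x^t|$. On the first $\lfloor R/2\rfloor$ rounds, $\phi_t\ge1/4$. Using $|f'(x)|\ge L|x|/2$ and Jensen's inequality,

$$G_T\gtrsim V\min\{1,q_I\}^2.\tag{4}$$

Let $s=\tau/I$. The monotonicity properties of $q_n$ give $q_I\ge\frac12\min\{1,s^{-2}\}$. By (3) and (4), one of the two instances has

$$G_T\gtrsim\max\big\{As,\ V\min\{1,s^{-4}\}\big\}\ge A^{4/5}V^{1/5}.$$

If $\beta=0$, then $q_I=q_\tau/s$. So $s^{-4}$ can be replaced by $s^{-2}$, which gives $A^{2/3}V^{1/3}$. ∎

### 5.3 Proof of Theorem 3

We first reduce the lower bound to a statement about subspaces. We then build two hard instances.

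#### 5.3.1 A Reduction to Subspaces

A *template* consists of $C^2$ functions $f_i$ on some $\mathbb R^D$, oracles $g_i$, and a finite family $\mathcal S$ of subspaces. We require Assumption 1 with parameters $(\ell,\Delta_0,\sigma_0,\kappa_0)$, where $\ell\ge1$ and $\sigma_0=0$ is allowed. We also require $\nabla f_i$ and $f_i-f$ to be bounded.

A run *respects* $\mathcal S$ if each query, and the output, lies in every member of $\mathcal S$ that contains all replies visible to it. A point $y$ is *steep* if some unit vector $a$ satisfies

$$\langle a,\nabla f(y)\rangle\le-\tfrac12,\qquad\langle a,y\rangle\le6 .$$

**Lemma 3.** *If every run that respects $\mathcal S$ has a steep output, then*

$$\mathcal E\gtrsim\min\Big\{\frac{L\Delta}{\ell\Delta_0},\ \frac{\sigma^2}{\sigma_0^2},\ \frac{\kappa^2}{\kappa_0^2}\Big\},$$

*where ratios with zero denominator are omitted.*

The proof adapts the random rotations of Woodworth and Srebro (2016) and Carmon et al. (2020), and the rare-event oracle of Arjevani et al. (2023).

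*Proof.* Let $2\mu^2$ be the minimum, which we may assume positive. Put $\varsigma^2=\sigma^2/(2\mu^2)$. The rescaling

$$\hat f_i\mapsto\frac{2\ell\mu^2}L\hat f_i\Big(\frac{Lx}{2\ell\mu}\Big)$$

multiplies gradients by $\mu$. It turns an instance with smoothness $2\ell$, gap $\Delta_0$, variance $\sigma_0^2+\varsigma^2$ and heterogeneity $2\kappa_0^2$ into an instance of Assumption 1. So it suffices, for each algorithm, to find such an instance with $\mathbb E\|\nabla\hat f(\hat x)\|^2\ge1/32$. We normalize $f_i(0)=0$.

*Step 1: large queries.* Take a smooth $\omega$ with values in $[0,1]$, equal to $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Take a smooth convex $\varrho$ that vanishes on $[0,1]$ and has slope $1$ on $[2,\infty)$. For $U\in\mathbb R^{d\times D}$ with orthonormal columns, set

$$\hat f_i(x)=\omega(\|x\|/B)\,f_i(U^\top x)+KB\,\varrho(\|x\|/B).$$

Since $f_i$ is Lipschitz, the gradient of the first summand is bounded independently of $B$, $d$ and $U$. Let $K$ exceed that bound by one. Then $\|\nabla\hat f(x)\|\ge1$ whenever $\|x\|\ge2B$.

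Uniformly in $d$ and $U$, the smoothness constant is at most $\ell+O(1/B)$ and the gap is at most $\Delta_0$. The root mean square heterogeneity is at most $\kappa_0+O(1/B)$, and is zero if $\kappa_0=0$. Fix $B\ge60K$ large enough that the required bounds hold.

If $\|x\|\le2B$ and $U^\top x$ is within $1/(10\ell)$ of a steep point, then

$$\langle Ua,\nabla\hat f(x)\rangle\le-0.4+6.1K/B\le-\tfrac14.\tag{5}$$

*Step 2: rounding.* For $\delta>0$ and $y\in\mathbb R^D$, let $[y]$ be the projection of $y$ onto the intersection of all members of $\mathcal S$ within distance $\delta$ of $y$. The empty intersection is $\mathbb R^D$.

For a fixed subfamily, the largest distance to a member and the distance to the intersection are seminorms with the same kernel. They are therefore equivalent. As $\mathcal S$ is finite, $\|y-[y]\|\le C_{\mathcal S}\delta$ for a constant $C_{\mathcal S}$.

Let $p=1/(4NT)$, let $\iota$ be a fresh Bernoulli($p$) variable, and define

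$$\tilde g_i(y)=g_i([y];\xi)+\frac\iota p\big(\nabla f_i(y)-\nabla f_i([y])\big).$$

This is unbiased for $\nabla f_i(y)$, with variance at most $\sigma_0^2+(\ell C_{\mathcal S}\delta)^2/p$. Choose $\delta$ so that the extra variance is at most $\varsigma^2$ and $C_{\mathcal S}\delta\le1/(10\ell)$.

For a query $x$, put $y=U^\top x$ if $\|x\|\le3B$ and $y=0$ otherwise, and let $b=\tilde g_i(y)$. The oracle for $\hat f_i$ returns the formula for $\nabla\hat f_i(x)$ with $\nabla f_i(U^\top x)$ replaced by $b$. It is unbiased and has the required variance. Its reply is a function of $x$, $U^\top x$ and $Ub$.

*Step 3: rotation.* Draw $U$ uniformly, and condition on all other randomness. Fix a query or the output, and call it $x_n$. List the queries visible to it in order as $x_1,\dots,x_{n-1}$, so $n\le NT+1$. Visibility is transitive, so $x_t$ is determined by the history $(U^\top x_j,Ub_j)_{j<t}$.

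Let $X_t=\operatorname{span}\{x_j,Ub_j:j<t\}$. Given this history, the law of $U$ is invariant under orthogonal maps of $\mathbb R^d$ that fix $X_t$ pointwise. This follows by induction. Under the subgroup that also fixes $x_t$, the statistic $U^\top x_t$ is invariant, and it determines $b_t$. The statistic $Ub_t$ is then equivariant, so conditioning on it leaves invariance under its stabilizer.

Let $v_t$ be the normalized component of $x_t$ orthogonal to $X_t$, or zero if there is none. By invariance, the conditional mean of $\|U^\top v\|^2$ is the same for all unit $v\perp X_t$. Summing over an orthonormal basis bounds it by $D/(d-2NT)$. Thus $\vartheta^2=\sum_{t\le n}\|U^\top v_t\|^2$ has expectation tending to zero as $d\to\infty$.

The $v_t$ are mutually orthogonal, and $x_n=v+Ub$ for some $v\in\operatorname{span}\{v_t\}$ and $b\in\operatorname{span}\{b_j:j<n\}$. We have $\|U^\top v\|\le\vartheta\|v\|$. Projecting off the range of $U$ gives $\|x_n\|^2\ge(1-\vartheta^2)\|v\|^2$. So, for $\vartheta<1$,

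$$\|U^\top x_n-b\|\le\frac{\vartheta}{\sqrt{1-\vartheta^2}}\,\|x_n\| .$$

Take $d$ large. By a union bound, with probability at least $3/4$, every point $y$ is within $\delta$ of the span of the vectors $b_j$ visible to it. With probability at least $3/4$, every $\iota$ is zero.

On both events, the points $[y]$ and replies $b$ form a run that respects $\mathcal S$. Its output is steep, so Step 1 and (5) give $\|\nabla\hat f(\hat x)\|\ge1/4$. The expected squared norm is thus at least $1/32$ on average over $U$, and hence for some fixed $U$. ∎

#### 5.3.2 A Chain of Blocks

We modify the chain of Carmon et al. (2020). A penalty on negative coordinates, and links that require many coordinates, appear in a different form in Tyurin (2025).

Fix three smooth functions with bounded first and second derivatives:

- $\Phi:\mathbb R\to[0,8]$ is nondecreasing, with $\Phi(t)=1+t$ on $[-\frac12,6]$.
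- $\Psi:\mathbb R\to[0,1]$ is nondecreasing, equal to $0$ on $(-\infty,3]$ and $1$ on $[4,\infty)$.
- $\Gamma\ge0$ is nonincreasing, vanishes on $[-\frac14,\infty)$, and has slope $-1$ on $(-\infty,-\frac12]$.

For $x\in(\mathbb R^m)^M$, put $y_0=4$, $y_{M+1}=0$ and $y_j=\frac1m\sum_l\Phi(\sqrt m\,x_{jl})$ for $1\le j\le M$. Define

$$F(x)=\sum_{j=1}^M\Big[\frac1m\sum_{l=1}^m\Gamma(\sqrt m\,x_{jl})-\Psi(y_{j-1})\,y_j\Big].$$

Its partial derivatives are given by

$$\sqrt m\,\partial_{jl}F=\Gamma'(\sqrt m\,x_{jl})-\big[\Psi(y_{j-1})+\Psi'(y_j)y_{j+1}\big]\Phi'(\sqrt m\,x_{jl}).\tag{6}$$

**Lemma 4.**

1. *Each block of $\nabla F$ has norm $\lesssim1$. Also $\|\nabla^2F\|\lesssim1$ and $F(0)-\inf F\le8M$.*
2. *If the last block of $x$ is zero, some unit vector $a$ has $\langle a,\nabla F(x)\rangle\le-0.6$ and $\langle a,x\rangle\le6$.*
3. *Let $m=1$. On the set where $|x_{j'}|\le\frac14$ for all $j'\ge j$, the value of $F$ depends only on $x_1,\dots,x_j$, and $\partial_{j'}F=0$ for $j'>j$.*

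*Proof.* Each $y_j$ depends on one block, and its gradient and Hessian have norm $\lesssim1$. So $\nabla^2F$ is block tridiagonal with bounded blocks. Together with (6), $F(0)=-1$ and $F\ge-8M$, this proves part 1.

For part 2, note that $y_M=1$. Let $j$ be the first index with $y_j<4$, so that $\Psi(y_{j-1})=1$. Since $\Phi(6)=7$, at least $3m/7$ indices $l$ have $\sqrt m\,x_{jl}\le6$. For each of them, (6) is at most $-1$. Let $a$ be the normalized indicator of these coordinates, and use $\sqrt{3/7}>0.6$.

Part 3 holds because $y_{j'}\le5/4$ and $\Gamma(x_{j'})=\Gamma'(x_{j'})=0$ for $j'\ge j$. ∎

#### 5.3.3 Identical Workers

**Lemma 5.** *$\mathcal E\gtrsim\min\{A,\varepsilon_1\}$ and $\mathcal E\gtrsim\min\{L\Delta,\varepsilon_N\}$.*

*Proof.* Take $f_i=F$, and let $\mathcal S$ be the family of coordinate subspaces. Put $j(x)=1+\max\{j:y_j\ge3\}$. The oracle returns $\nabla F(x)$, except that in block $j(x)$, if it exists, it keeps only one uniformly random coordinate and multiplies it by $m$. It is unbiased, with $\sigma_0^2\lesssim m-1$.

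Call a coordinate *known* if it was nonzero in a visible reply. In a run that respects $\mathcal S$, queries are supported on known coordinates. Let $\pi$ be the last block with a known coordinate, or $0$ if there is none. By (6), a reply reveals no new coordinate beyond block $j(x)$. Two facts follow.

- Always $j(x)\le\pi+1$. So $\pi$ grows by one at a time, and the new block then has exactly one known coordinate.
- If $\pi\ge1$ and block $\pi$ has at most $m/8$ known coordinates, then $y_\pi\le2$ and $j(x)\le\pi$. The reply adds at most one coordinate to that block and does not increase $\pi$.

Successive increases of $\pi$ are therefore more than $m/8$ queries apart. So $n$ consecutive queries increase $\pi$ by at most $1+8n/m$, for every outcome of the noise.

Applied to each worker in each round, this gives $\pi\le R+8T/m$ at the end. Applied to all queries in order, with all earlier replies counted as visible, it gives $\pi\le1+8NT/m$. Choose $M$ to be the least integer above the smaller bound. The output is steep by Lemma 4, so Lemma 3 gives

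$$\mathcal E\gtrsim\min\Big\{\frac{L\Delta}{\min\{R+T/m,\ 1+NT/m\}},\ \frac{\sigma^2}{m-1}\Big\}.$$

The choice $m=1$ gives $\mathcal E\gtrsim L\Delta/T$. The choices $m=\lceil\sqrt{nT\sigma^2/(L\Delta)}\,\rceil$ with $n=1$ and $n=N$ give the rest. ∎

#### 5.3.4 Non-Identical Workers

Arjevani and Shamir (2015) forced communication by dividing the links of a chain among workers. That makes the local gradients differ by as much as the gradient itself. We instead lead each worker into a separate region and stop it there.

**Lemma 6.** *$\mathcal E\gtrsim\min\{N\kappa^2,\ A/\Lambda\}$.*

*Proof.* Let $k\ge k_0$ be an integer, where $k_0$ is a large universal constant. Put $\theta=2^{-k}$ and $t_j=2^j\theta$ for $0\le j\le k$.

*Step 1: geometry.* Take a space with the following orthonormal basis.

- The *public* vectors are $e_{r,j}$ for $1\le r\le R$ and $0\le j\le k$, together with $e_{R+1,0}$.
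- For each worker $i$ and each $r\le R$, the *private* vectors are $w_{i,r,j}$ for $1\le j\le k$, and $w'_{i,r,l}$ for $1\le l\le2I$.

We call $r$ the *stage*. Let $E_r$ be the span of all basis vectors of stage at most $r$, with $E_0=\{0\}$. Write $s_{r,j}=\langle e_{r,j},x\rangle$, and let $z_{i,r}$ be the projection of $x$ onto the private vectors with indices $(i,r)$. Let $F$ be the chain with $m=1$, applied to the public coordinates in lexicographic order. Define

$$Y_{i,r}=E_{r-1}+\operatorname{span}\{e_{r,j}+t_jw_{i,r,j}:1\le j\le k\},$$
$$S_{i,r}=Y_{i,r}+\operatorname{span}\{e_{r,0},\,w'_{i,r,1},\dots,w'_{i,r,2I}\}.$$

Then $E_{r-1}\subset S_{i,r}\subset E_r$. Let $P_{i,r}$ and $Q_{i,r}$ be the orthogonal projections onto $S_{i,r}$ and its complement. Put

$$p_r=\theta^2+\sum_{j=1}^kt_j^2s_{r,j}^2,\qquad\rho_r=\sqrt{\frac{p_r}{1+p_r}},\qquad\mathcal T_{i,r}=\Big\{x:\|Q_{i,r}x\|\le\frac{\rho_r}{50}\Big\}.$$

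Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and $0$ on $[4,\infty)$. Define

$$H_{i,r}=\chi\Big(\frac{100^2\|Q_{i,r}x\|^2}{\rho_r^2}\Big)\big(F(P_{i,r}x)-F(x)\big),$$
$$H^0_{i,r}=\chi\Big(\frac{30^2\|z_{i,r}\|^2}{\rho_r^2}\Big)H_{i,r},\qquad H^1_{i,r}=H_{i,r}-H^0_{i,r}.$$

All three functions are smooth and supported in the closed set $\mathcal T_{i,r}$. Near $S_{i,r}$, we have $F+H_{i,r}=F\circ P_{i,r}$.

*Step 2: sizes.* We drop the indices $(i,r)$ in this step. We claim that each of the three functions has absolute value $\lesssim\rho^2$, gradient norm $\lesssim\rho$ and Hessian norm $\lesssim1$.

Let $x\in\mathcal T$. Its coordinates in later stages have absolute value at most $1/50$. Let $j\ge1$ be the largest index with $|s_{r,j}|>1/4$, or let $j=0$ if there is none. Then $\rho\gtrsim t_j$.

By Lemma 4(3), $\nabla F(x)$ vanishes beyond the successor of $(r,j)$. The map $Q$ annihilates $E_{r-1}$ and $e_{r,0}$. Also $\|Qe_{r,j'}\|\le t_{j'}$ and $\|Qe_{r+1,0}\|=t_k$. Summing a geometric series,

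$$\|Q\nabla F(x)\|\lesssim t_j\lesssim\rho .$$

Put $\phi=F\circ P-F$. Taylor's formula gives $|\phi|\lesssim\|Q\nabla F\|\|Qx\|+\|Qx\|^2\lesssim\rho^2$. The identity

$$\nabla\phi(x)=P\big(\nabla F(Px)-\nabla F(x)\big)-Q\nabla F(x)$$

gives $\|\nabla\phi\|\lesssim\rho$. By Lemma 4(1), $\|\nabla^2\phi\|\lesssim1$.

Next, $\rho^{-2}=1+1/p$, where $\|\nabla p\|\le2\sqrt p$, $\|\nabla^2p\|\le2$ and $p\ge\rho^2$. So the gradient and Hessian of $\rho^{-2}$ have norms at most $2\rho^{-3}$ and $10\rho^{-4}$. Each cutoff varies only where the norm in its numerator is at most $\rho$. Its gradient is therefore $\lesssim\rho^{-1}$ and its Hessian $\lesssim\rho^{-2}$. The product rule proves the claim.

On the support of $H^0$, we have $\|z\|\le\rho/15$ and $\|Qx\|\le\rho/50$. The vectors $(w_{i,r,j}-t_je_{r,j})/\sqrt{1+t_j^2}$ are orthonormal and lie in the range of $Q$. Hence

$$\sqrt{p-\theta^2}\le\|z\|+\sqrt2\,\|Qx\|\le\rho/2.$$

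Thus $\rho\le2\theta$ on that support, and

$$\|\nabla H^0_{i,r}\|\lesssim\theta\quad\text{everywhere}.\tag{7}$$

*Step 3: supports.* Let $x\in\mathcal T_{i,r}$. Two kinds of function vanish near $x$.

- $H^1_{i',r}$ vanishes for $i'\ne i$. Indeed, $\|z_{i',r}\|\le\|Q_{i,r}x\|<\rho_r/30$.
- $H_{i',r'}$, $H^0_{i',r'}$ and $H^1_{i',r'}$ vanish for all $i'$ and all $r'>r$. Near $x$, the component orthogonal to $E_{r'-1}$ has norm below $1/4$. The map $P_{i',r'}$ does not increase this norm, and it fixes the public coordinates through $(r',0)$. So $F\circ P_{i',r'}=F$ there, by Lemma 4(3).

Consequently, near any point, only one stage contributes and at most one function $H^1_{i,r}$ is nonzero.

*Step 4: objectives.* For $\nu\in\{0,1\}$, set

$$f_i=F+\sum_{r=1}^R\Big[H^1_{i,r}-\frac1{N-1}\sum_{i'\ne i}H^1_{i',r}+\nu H^0_{i,r}\Big].$$

Their average is $f=F+\frac\nu N\sum_{i,r}H^0_{i,r}$. By Steps 2 and 3, $f_i-F$ and $\nabla f_i$ are bounded, and

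$$\ell\lesssim1,\qquad\Delta_0\lesssim Rk,\qquad\kappa_0^2\le\sup_x\frac1N\sum_i\|\nabla f_i-\nabla F\|^2\lesssim\frac1N+\nu\theta^2.\tag{8}$$

By (7), $\|\nabla f-\nabla F\|\le0.1$ once $k_0$ is large enough. By Lemma 4(2), every point of $E_R$ is steep.

*Step 5: gradients on $S_{i,r}$.* Let $x\in S_{i,r}$. If $\nu=0$, assume also that

$$\|z_{i,r}\|^2\ge\theta^2s_{r,0}^2/2.\tag{9}$$

We claim that there is a measurable scalar $c=c_{i,r}(x)$ with $|c|\lesssim1$ and

$$\nabla f_i(x)\in c\,e_{r,0}+\mathbb Rx+Y_{i,r}.\tag{10}$$

First, (9) implies that $H^0_{i,r}$ vanishes near $x$. If $|s_{r,j}|<1/8$ for all $0\le j\le k$, then $F\circ P_{i,r}=F$ near $x$ by Lemma 4(3). Otherwise, combine (9) with $\|z_{i,r}\|^2\ge p_r-\theta^2$, which holds on $S_{i,r}$. This gives $\|z_{i,r}\|^2\ge\theta^2/128$, and then $\rho_r^2\le129\|z_{i,r}\|^2$. So the cutoff defining $H^0_{i,r}$ is zero near $x$.

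By Step 3, for either value of $\nu$, the function $f_i$ therefore equals $F\circ P_{i,r}$ near $x$, plus at most two terms from an earlier stage. Their coefficients have absolute value at most one. For the main term,

$$\nabla(F\circ P_{i,r})(x)=P_{i,r}\nabla F(x)\in\partial_{r,0}F(x)\,e_{r,0}+Y_{i,r}.$$

An earlier term has the form $\psi\cdot(F\circ P_{i',r'}-F)$, where $r'<r$, $x\in\mathcal T_{i',r'}$ and $0\le\psi\le1$. The vector $\nabla\psi(x)$ lies in $\mathbb R\,Q_{i',r'}x+E_{r'}\subset\mathbb Rx+E_{r-1}$. By Lemma 4(3), the gradient of the second factor lies in $E_{r'}-\partial_{r'+1,0}F(x)\,e_{r'+1,0}$. The vector $e_{r'+1,0}$ either lies in $E_{r-1}$ or equals $e_{r,0}$. This proves (10).

*Step 6: one stage per round.* We choose oracles so that, in a run that respects $\mathcal S$, all replies of round $r$ lie in $E_r$.

- **Case $\nu=1$.** Use exact gradients, and let $\mathcal S$ consist of $E_R$ and all $S_{i,r}$. By (10), $\nabla f_i$ maps $S_{i,r}$ into itself. By induction, all queries and replies of worker $i$ in round $r$ lie in $S_{i,r}$.

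- **Case $\nu=0$.** Define
$$b_{i,r,l}=\theta\sqrt{2I}\Big(w'_{i,r,l}-\frac1{2I}\sum_{l'}w'_{i,r,l'}\Big),\qquad S^{\mathcal J}_{i,r}=Y_{i,r}+\operatorname{span}\{e_{r,0}+b_{i,r,l}:l\in\mathcal J\},$$
where $\mathcal J\subset\{1,\dots,2I\}$. Let $\mathcal S$ consist of $E_R$ and all $S^{\mathcal J}_{i,r}$ with $|\mathcal J|\le I$. A point of such an $S^{\mathcal J}_{i,r}$ has coordinate $-\theta s_{r,0}/\sqrt{2I}$ along $w'_{i,r,l}$ for each $l\notin\mathcal J$. There are at least $I$ such indices, so (9) holds.

  If $x$ lies in some $S^{\mathcal J}_{i,r}\in\mathcal S$, the oracle of worker $i$ takes the least such $r$ and returns $\nabla f_i(x)+c_{i,r}(x)\,b_{i,r,l}$, with $l$ uniform. Elsewhere it returns $\nabla f_i(x)$. The vectors $b_{i,r,l}$ sum to zero over $l$, so the oracle is unbiased and $\sigma_0^2\lesssim\theta^2I$.

  Consider a query in $S^{\mathcal J}_{i,r}$. If the oracle uses stage $r$, then (10) puts the reply in $S^{\mathcal J\cup\{l\}}_{i,r}$. If it uses an earlier stage, the reply lies in $E_{r-1}$. By induction, after $n\le I$ queries in round $r$, the replies visible to worker $i$ lie in some $S^{\mathcal J}_{i,r}$ with $|\mathcal J|\le n$.

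In both cases the output lies in $E_R$ and is steep.

*Step 7: parameters.* Take $\nu=1$ if $\kappa^2\ge\sigma^2/I$, and $\nu=0$ otherwise. Lemma 3 and (8) give

$$\mathcal E\gtrsim\min\{A/k,\ N\kappa^2,\ 4^kV\}.$$

For $k=k_0+\lceil\Lambda\rceil$, we have $k\lesssim\Lambda$ and $4^kV\ge A$. ∎

#### 5.3.5 Main Proof of Theorem 3

Let $W=\min\{L\Delta,\ \varepsilon_N+A/\Lambda,\ \varepsilon_1+N\kappa^2\}$.

*Lower bound.* If $\varepsilon_N\ge W/2$, the second bound of Lemma 5 gives $\mathcal E\gtrsim W$. Otherwise $A\ge A/\Lambda\ge W/2$, and at least one of $\varepsilon_1$ and $N\kappa^2$ is at least $W/2$. Use the first bound of Lemma 5 in the former case and Lemma 6 in the latter.

*Upper bound.* Returning $x^0$ gives $\|\nabla f(x^0)\|^2\le2L\Delta$.

Next, consider SGD with step size $\eta\le1/L$, squared bias at most $b^2$ and variance at most $v$. Smoothness gives

$$\mathbb Ef(x^{t+1})\le\mathbb Ef(x^t)-\frac\eta2\mathbb E\|\nabla f(x^t)\|^2+\frac\eta2b^2+\frac{L\eta^2}2v .$$

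After $n$ steps with the best $\eta$, a random iterate has error $\lesssim L\Delta/n+\sqrt{L\Delta v/n}+b^2$.

A single worker has $(n,v,b^2)=(T,\sigma^2,N\kappa^2)$, which gives $\varepsilon_1+N\kappa^2$. Mini-batch SGD has $(n,v,b^2)=(R,\sigma^2/(NI),0)$, which gives $\varepsilon_N+A$. When $V\ge A$, this is $\lesssim\varepsilon_N+A/\Lambda$. When $V<A$, Corollary 1 gives $\varepsilon_N+A/\Lambda$. Hence $\mathcal E\lesssim W$. ∎
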